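\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\mesh}{\mathrm{mesh}}
\newcommand{\inte}{\mathrm{int}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}

\title{Closed transitive groups beyond the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed connected smooth manifold of dimension at least two. To every countably infinite group $\Gamma$ we attach a closed subgroup $G_\Gamma$ of $\Homeo(M)$ which contains a non-constant path and is $k$--transitive for every $k$. Two of these groups are conjugate exactly when the countable groups are isomorphic. Thus the problem of classifying the closed transitive groups of a surface, posed by Kwakkel and Tal, contains the classification of all countable groups. No $G_\Gamma$ has a compact transitive subgroup, which answers their question about inhomogeneous groups on the sphere. We also construct a closed subgroup of $\Homeo(M)$ which is $k$--transitive for every $k$ and totally disconnected.
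\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold of dimension $d\geq2$, and let $\mu$ be its volume, normalised to have mass one. We give $\Homeo(M)$ the uniform topology and write $\Homeo_0(M)$ for its identity component. A subgroup $G$ is $k$--transitive if it acts transitively on ordered $k$--tuples of distinct points. As in \cite{GM}, a continuous deformation of the identity in $G$ is a non-constant path $f_t\in G$ with $f_0=\id$.

On the circle, closed transitive groups with such a deformation are few. Giblin and Markovic \cite{GM}, following a suggestion of Ghys \cite{GH}, proved that in the orientation preserving case they are conjugate to $\mathrm{SO}(2,\mathbb R)$ or to a cyclic cover of $\mathrm{PSL}(2,\mathbb R)$ or of the full group.

Several authors have looked for a counterpart in higher dimension. Le Roux \cite{LR} proved that the volume preserving elements form a maximal closed subgroup of $\Homeo_0(M)$. Kwakkel and Tal \cite{KT} posed the general problem of classifying, up to conjugacy, the closed transitive groups of a closed surface; see also \cite{KW,LT}. The groups they list on $\mathbb S^2$ are finite in number, and all contain the rotations. They call a closed transitive group \emph{inhomogeneous} if it has no compact transitive subgroup, and they ask whether there is such a group on the sphere \cite[Section 1.4]{KT}. They also observe that all the known examples contain isotopies.

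Our first result answers their question, and shows that the general problem has no solution of the kind found on the circle.

\begin{thm}\label{thm:one}
To each countably infinite group $\Gamma$ one can assign, in a Borel way, a closed subgroup $G_\Gamma<\Homeo_0(M)$ with the following properties.
\begin{enumerate}
\item $G_\Gamma$ is $k$--transitive for every $k$. Given a finite set $F\subset M$ and distinct points $x,y\notin F$, some continuous deformation of the identity in $G_\Gamma$ fixes $F$ pointwise and carries $x$ to $y$.
\item $G_\Gamma$ has no compact transitive subgroup.
\item $G_\Gamma$ and $G_{\Gamma'}$ are conjugate in $\Homeo(M)$ if and only if $\Gamma$ and $\Gamma'$ are isomorphic.
\end{enumerate}
\end{thm}

Here a countably infinite group is a multiplication table on $\mathbb N$, and closed subgroups carry the Effros Borel structure.

\begin{cor}\label{cor:one}
There are $2^{\aleph_0}$ conjugacy classes of inhomogeneous groups on $\mathbb S^2$, and on every $M$. Conjugacy of closed transitive subgroups of $\Homeo(M)$ is not a Borel relation. In particular it has no complete Borel invariant with values in a Polish space.
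\end{cor}

The second result shows that, from dimension two on, transitivity of a closed group does not produce any paths.

\begin{thm}\label{thm:two}
There is a closed subgroup $G<\Homeo_0(M)$ with the following properties.
\begin{enumerate}
\item $G$ is $k$--transitive for every $k$.
\item $G$ has a continuous injective homomorphism into a product of finite groups. Hence it is totally disconnected, and every path in it is constant.
\item An element of $G$ which is the identity on a non-empty open set is the identity.
\item $G$ has no compact transitive subgroup.
\end{enumerate}
\end{thm}

The method resembles that of \cite{GM}. There one marks more and more points, and asks at each step whether the deformations of the identity which respect the marking can still move the remaining points. If they always can, a passage to the limit identifies the closed group. We run an induction with measurable sets marked in place of points. When $d\geq2$, finitely many sets which are spread over all of $M$ never obstruct the motion of a point (Proposition \ref{prop:def}). We add sets one stage at a time, correcting slightly the homeomorphisms already chosen. Transitivity survives in the limit, while the way the group permutes the marked sets is largely ours to prescribe.

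The other ingredients have the following origins. Theorem \ref{thm:vou} extends the homeomorphic measures theorem of Oxtoby and Ulam \cite{OU} to several measures, and follows their scheme of proof (see also \cite{AP}). We know no reference for it. Groups preserving several measures on the Cantor set are studied in \cite{IM}. Approximation of volume preserving homeomorphisms by permutations goes back to \cite{OU,LX}, and construction by successive small corrections is familiar from \cite{AK}. Lemma \ref{lem:open} is the open mapping argument behind the theorem of Effros \cite{EF}.

Theorem \ref{thm:one} is a lower bound: we do not determine the exact complexity of the conjugacy relation. Nor do we address the separate problem in \cite{KT} about groups containing the rotations.

Sections 2 to 4 deal with a single stage of the induction, and Section 5 with the limit. The results above are proved in Section 6.

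\section{Moving several measures at once}

A \emph{box} is a product of $d$ non-degenerate compact intervals.

\begin{defn}
A finite Borel measure on a box $R$ is \emph{good} if it has no atoms, is positive on non-empty open sets, and vanishes on $\partial R$. A \emph{good family} is a finite sequence of pairwise singular good measures.
\end{defn}

We recall the theorem of Oxtoby and Ulam \cite{OU}.

\begin{thm}\label{thm:ou}
If two good measures on $R$ have the same mass, then a homeomorphism of $R$ which is the identity on $\partial R$ carries one to the other.
\end{thm}

The next lemma is false in dimension one.

\begin{lem}\label{lem:cut}
Let $(\nu_1,\dots,\nu_r)$ be a good family on $R$, and let a hyperplane cut $R$ into boxes $R_1$ and $R_2$. Suppose $0<m_i<\nu_i(R)$ for each $i$. Then there is a homeomorphism $h$ of $R$, equal to the identity on $\partial R$, such that
$$h_*\nu_i(R_1\cap R_2)=0\quad\text{and}\quad h_*\nu_i(R_1)=m_i\qquad(1\leq i\leq r).$$
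\end{lem}

\begin{proof}
By Theorem \ref{thm:ou} we may assume that $\sum\nu_i$ is a multiple of Lebesgue measure. Fix $\eta>0$ smaller than all the numbers $m_i$ and $\nu_i(R)-m_i$.

There are pairwise disjoint sets $K_i\subset\inte R$, each a finite union of disjoint closed cubes, with $\nu_i(R\setminus K_i)<\eta$. Indeed, by singularity there are disjoint compact subsets of $\inte R$, the $i$--th carrying almost all of $\nu_i$. Take the cubes of a fine grid which meet them, and shrink these cubes slightly.

Choose disjoint open balls $B_1,\dots,B_r\subset\inte R$ centred on the hyperplane. As $d\geq2$, a compactly supported diffeomorphism of $\inte R$ sends the centres of the cubes of $K_i$ into $B_i\cap\inte R_2$, for all $i$ at once. If we first contract each cube towards its centre, we obtain a compactly supported diffeomorphism $\varphi$ with
$$\varphi(K_i)\subset B_i\cap\inte R_2 .$$
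Let $\psi^i_t$ be a smooth flow supported in $B_i$ with $\psi^i_1\varphi(K_i)\subset\inte R_1$. For $t\in[0,1]^r$ put
$$h_t=\psi^1_{t_1}\cdots\psi^r_{t_r}\varphi,\qquad F_i(t)=\nu_i(h_t^{-1}R_1).$$
Each $h_t^{-1}(R_1\cap R_2)$ is Lebesgue null, so $F_i$ is continuous. If $t_i=0$ then $F_i(t)<\eta<m_i$. If $t_i=1$ then $F_i(t)>\nu_i(R)-\eta>m_i$. The Poincar\'e--Miranda theorem gives $t$ with $F_i(t)=m_i$ for all $i$.
\end{proof}

\begin{thm}\label{thm:vou}
Let $(\nu_1,\dots,\nu_r)$ and $(\nu'_1,\dots,\nu'_r)$ be good families on $R$ with $\nu_i(R)=\nu'_i(R)$ for each $i$. Then there is a homeomorphism $h$ of $R$, equal to the identity on $\partial R$, with $h_*\nu_i=\nu_i'$ for each $i$.
\end{thm}

\begin{proof}
We construct homeomorphisms $a_j,b_j$ of $R$ and finer and finer subdivisions $\mathcal D_j$ of $R$ into boxes, starting from $a_0=b_0=\id$ and $\mathcal D_0=\{R\}$. We require that for every $Q\in\mathcal D_j$ and every $i$,
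$$(a_j)_*\nu_i(Q)=(b_j)_*\nu_i'(Q),\qquad (a_j)_*\nu_i(\partial Q)=(b_j)_*\nu_i'(\partial Q)=0.$$

For odd $j$ put $a_j=a_{j-1}$. Only countably many parallel hyperplanes carry mass. So we can subdivide $\mathcal D_{j-1}$ by hyperplanes which are null for all the $(a_j)_*\nu_i$, in such a way that $a_j^{-1}Q$ has diameter less than $1/j$ for each new box $Q$. Make the cuts one at a time, and apply Lemma \ref{lem:cut} to the second family in the box being cut. This gives $b_j=ub_{j-1}$, where $u$ preserves each box of $\mathcal D_{j-1}$ and is the identity on its boundary. For even $j$ exchange the roles of the two families.

Put $h_j=b_j^{-1}a_j$. For $Q\in\mathcal D_j$ and $l\geq j\geq2$, the map $h_l$ sends $a_j^{-1}Q$ onto $b_j^{-1}Q$, and both sets have diameter less than $1/(j-1)$. So $h_l$ and $h_l^{-1}$ converge uniformly. The limit $h$ is a homeomorphism, it is the identity on $\partial R$, and it sends $a_j^{-1}Q$ onto $b_j^{-1}Q$. The measures $h_*\nu_i$ and $\nu_i'$ therefore agree on the sets $b_j^{-1}Q$ and vanish on their overlaps. Since the diameters tend to zero, the two measures are equal.
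\end{proof}

The theorem applies equally to any closed cell in $M$. The resulting map, extended by the identity, lies in $\Homeo_0(M)$ by the Alexander trick.

\section{Deformations which respect a partition}

From now on measurable sets are identified modulo $\mu$--null sets. For $g,h\in\Homeo(M)$ put
$$\|g\|=\sup_x\dist(gx,x),$$
$$D(g,h)=\sup_x\dist(gx,hx)+\sup_x\dist(g^{-1}x,h^{-1}x).$$
Then $\|gh\|\leq\|g\|+\|h\|$ and $\|g^{-1}\|=\|g\|$, and $D$ is a complete metric. We fix a metric on the compact space $\Prob(M)$ of probability measures, on which $\Homeo(M)$ acts continuously. Triangulations are smooth, and are viewed as partitions of $M$ into their $d$--simplices.

\begin{defn}
A finite measurable partition $\cP$ of $M$ is \emph{dense} if each of its atoms meets each non-empty open set in positive measure. We write $\Aut(\cP)$ for the group of $\mu$--preserving elements of $\Homeo_0(M)$ which permute the atoms, and $\Fix(\cP)$ for the subgroup which preserves each atom.
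\end{defn}

The group $\Aut(\cP)$ is the stabiliser of the finite set of measures $\mu|_P$, $P\in\cP$. So it is closed, and the permutation induced by $g\in\Aut(\cP)$ is a locally constant function of $g$.

To build dense partitions we use Lyapunov's convexity theorem in the following form \cite{DS}. Given finitely many non-atomic finite measures and $t_1,\dots,t_s>0$ with sum one, every measurable set splits into $s$ pieces such that the $i$--th carries the fraction $t_i$ of each measure.

\begin{lem}\label{lem:split}
Let $\cI$ be a $\sigma$--algebra of Borel sets on which $\mu$ is non-atomic. Let $\cE$ be a finite family of Borel sets, let $W_1,W_2,\dots$ have positive measure, and let $t_1,\dots,t_s>0$ have sum one. Then $M$ has a partition into sets $D_1,\dots,D_s\in\cI$ such that, for all $i$, all $l$ and all $E\in\cE$,
$$\mu(D_i\cap E)=t_i\,\mu(E)\quad\text{and}\quad\mu(D_i\cap W_l)>0.$$
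\end{lem}

\begin{proof}
Let $S_l\in\cI$ be the set where the conditional expectation of $1_{W_l}$ given $\cI$ is positive. Choose $B'_l\subset S_l$ in $\cI$ with $0<\mu(B'_{l+1})\leq\mu(B'_l)/3$. The sets $B_l=B'_l\setminus\bigcup_{j>l}B'_j$ are disjoint and have positive measure, so $\mu(B_l\cap W_l)>0$. Let $B_0$ be the complement of their union. Split each $B_l$ within $\cI$ by Lyapunov's theorem, using the measures $\mu|_E$ for $E\in\cE$, and also $\mu|_{W_l}$ if $l\geq1$. Let $D_i$ be the union of the $i$--th pieces.
\end{proof}

The same proof applies on any non-atomic probability space.

\begin{lem}\label{lem:cor}
Let $\cP$ be dense, let $g\in\Homeo_0(M)$ preserve $\mu$, and let $\cC$ be a triangulation. Suppose that a permutation $\sigma$ of $\cP$ satisfies
$$\mu(gA\cap Q)=\mu(\sigma A\cap Q)\qquad(A\in\cP,\ Q\in\cC).$$
Then there is $h$ with $\|h\|\leq\mesh\,\cC$ such that $hg$ lies in $\Aut(\cP)$ and induces $\sigma$.
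\end{lem}

\begin{proof}
On each simplex $Q$, the families $(\mu|_{gA\cap Q})_A$ and $(\mu|_{\sigma A\cap Q})_A$ are good and have the same masses. Apply Theorem \ref{thm:vou} in every simplex.
\end{proof}

We can now show that a dense partition does not obstruct the motion of points.

\begin{prop}\label{prop:def}
Let $\cP$ be dense, and let $x\neq y$ lie in a connected open set $U$. There is a flow $f_t\in\Fix(\cP)$, supported in $U$, with $f_1(x)=y$. Moreover $\mu$ is non-atomic on the $\sigma$--algebra of Borel sets invariant under this flow.
\end{prop}

\begin{proof}
Choose a smoothly embedded cylinder $C=\mathbb D^2\times[0,1]^{d-2}$ in $U$ with $x$ and $y$ in its interior. Cylindrical coordinates $(r,\theta,z)$ map a box onto $C$. A homeomorphism of the box which is the identity on the boundary descends to a homeomorphism of $C$ which is the identity on $\partial C$ and on the slit $\{\theta=0\}$.

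By Lemma \ref{lem:split} there is a partition $(E_P)_{P\in\cP}$ of $[0,1]$ into sets which meet every interval in positive measure. Let $\nu_P$ be Lebesgue measure on $\{r\in E_P\}\subset C$, scaled to have mass $\mu(P\cap C)$.

Take distinct interior points $x',y'$ on one circle $\{r=r_0,\ z=z_0\}$. Choose diffeomorphisms $\alpha$ and $\beta$, supported in $\inte C$, such that $\alpha x=\beta x'$ and $\alpha y=\beta y'$ lie on the slit. The families $(\alpha_*(\mu|_{P\cap C}))_P$ and $(\beta_*\nu_P)_P$ are absolutely continuous, so they lift to good families on the box. Let $h$ be given by Theorem \ref{thm:vou}. Then $H=\beta^{-1}h\alpha$ carries $\mu|_{P\cap C}$ to $\nu_P$ and $(x,y)$ to $(x',y')$.

Let $\chi(r,z)$ be continuous, with compact support in $(0,1)^{d-1}$, and let $\chi(r_0,z_0)$ be the angle from $x'$ to $y'$. The flow
$$(r,\theta,z)\longmapsto(r,\theta+t\chi(r,z),z)$$
preserves every $\nu_P$. Its conjugate by $H$, extended by the identity, is the required flow. It preserves all subsets of $M\setminus C$ and all the sets $H^{-1}\{r\in E\}$, which gives the last assertion.
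\end{proof}

Let $\Delta(\cP)\subset\Prob(M)$ be the convex hull of the measures $\mu|_P/\mu(P)$, $P\in\cP$.

\begin{lem}\label{lem:meas}
Let $\cP$ be dense and $\epsilon>0$. If $\lambda\in\Prob(M)$ is invariant under every $g\in\Fix(\cP)$ with $\|g\|\leq\epsilon$, then $\lambda\in\Delta(\cP)$.
\end{lem}

\begin{proof}
Let $L$ be the group generated by these elements. By Proposition \ref{prop:def} its orbits are open, so it is transitive. Hence every non-zero finite $L$--invariant measure has full support and no atoms. Write $\lambda=\lambda_s+f\mu$ with $\lambda_s$ singular. Both $\lambda_s$ and $f$ are $L$--invariant. Fix a coordinate box $R$ of diameter at most $\epsilon$ whose boundary is null for $\lambda$ and $\mu$.

Suppose $\lambda_s\neq0$. The restrictions to $R$ of $\lambda_s$ and of the $\mu|_P$ form a good family. Choose a positive non-constant continuous function $w$ on $R$ with $\int_Rw\,d\lambda_s=\lambda_s(R)$. Theorem \ref{thm:vou} gives an element of $L$ which carries $\lambda_s|_R$ to $w\lambda_s|_R$, a contradiction.

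Suppose $f$ is not constant on an atom $P$. For a suitable $t$, both $P'=P\cap\{f>t\}$ and $P''=P\setminus P'$ have positive measure. They are $L$--invariant, so each meets every open set in positive measure. By Lemma \ref{lem:split} we can split $P\cap R$ into two new sets, with the same measures as $P'\cap R$ and $P''\cap R$, each meeting $P'$, $P''$ and every open subset of $R$ in positive measure. Theorem \ref{thm:vou} gives an element of $L$ which carries the old splitting to the new one. This contradicts the invariance of $P'$.
\end{proof}

\section{Refining a partition}

Fix a dense partition $\cP$, a finite set $\cG\subset\Aut(\cP)$ and a triangulation $\cC$. A \emph{type} is an atom of positive measure of the partition
$$\cP\vee\cC\vee\bigvee_{g\in\cG}g^{-1}\cC .$$

\begin{defn}
Let $\cP'$ be a dense partition refining $\cP$. A \emph{successor} of $g\in\cG$ is an element $hg\in\Aut(\cP')$, with $\|h\|\leq\mesh\,\cC$, which permutes the atoms of $\cP$ in the same way as $g$.
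\end{defn}

We give two refinements for which successors exist. In the first, the new set is evenly spread.

\begin{lem}\label{lem:ind}
Let $\cI$ and $\cE$ be as in Lemma \ref{lem:split}. There is a set $A\in\cI$ which bisects the measure of every member of $\cE$, such that $\cP'=\cP\vee\{A,M\setminus A\}$ is dense and every $g\in\cG$ has a successor preserving $A$.
\end{lem}

\begin{proof}
Add the types to $\cE$. Apply Lemma \ref{lem:split} with $t_1=t_2=1/2$, taking for the $W_l$ the intersections of the atoms of $\cP$ with the members of a countable base of $M$. Put $A=D_1$. For $g\in\cG$, $P\in\cP$ and $Q\in\cC$ we have
$$\mu(g(P\cap A)\cap Q)=\tfrac12\mu(P\cap g^{-1}Q)=\tfrac12\mu(gP\cap Q)=\mu(gP\cap A\cap Q).$$
The same holds for $M\setminus A$, so Lemma \ref{lem:cor} applies.
\end{proof}

In the second, each new atom has most of its mass in one simplex.

\begin{lem}\label{lem:conc}
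Let $0<\epsilon<1$. There is a dense partition $\cP'$ refining $\cP$ for which every $g\in\cG$ has a successor, and which has the following property. Each atom of $\cP'$ has a subset, its \emph{core}, contained in one simplex of $\cC$, and the union of the cores has measure greater than $1-\epsilon$.
\end{lem}

\begin{proof}
Introduce an unknown $x_\tau$ for each type $\tau$, and consider the equations
\begin{equation}\label{eq:lin}
\sum_{\tau\subset P\cap g^{-1}Q}x_\tau=\sum_{\tau\subset gP\cap Q}x_\tau\qquad(g\in\cG,\ P\in\cP,\ Q\in\cC).
\end{equation}
They are homogeneous with integer coefficients, so the rational solutions are dense among the real ones. Since $\cG$ preserves $\mu$, the numbers $\mu(\tau)$ are a solution. Hence there is a rational solution $x_\tau=n_\tau/q$, with $n_\tau$ and $q$ positive integers, such that
$$(1-\epsilon)\mu(\tau)<x_\tau<\mu(\tau).$$
The positive numbers $y_\tau=\mu(\tau)-x_\tau$ also solve \eqref{eq:lin}. Put $n_P=\sum_{\tau\subset P}n_\tau$. Summing \eqref{eq:lin} over $Q$ gives $n_{gP}=n_P$.

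Take $n_\tau$ labels for each type $\tau$, and write $\tau_p$ for the type of the label $p$. We split $P$ into $n_P$ sets $A_p$, indexed by the labels with $\tau_p\subset P$, so that for each type $\tau\subset P$,
$$\mu(A_p\cap\tau)=\begin{cases}y_\tau/n_P+1/q&\text{if }\tau=\tau_p,\\ y_\tau/n_P&\text{otherwise.}\end{cases}$$
For fixed $\tau$ these numbers are positive and add up to $\mu(\tau)$. By Lemma \ref{lem:split}, applied to each type separately, we can also make $A_p\cap\tau$ meet in positive measure every open set which $\tau$ meets in positive measure. The sets $A_p$ then form a dense partition $\cP'$. Let the core of $A_p$ be $A_p\cap\tau_p$. The cores have total measure at least $\sum x_\tau>1-\epsilon$.

Fix $g\in\cG$. By \eqref{eq:lin} there is a permutation $\sigma$ of the labels which, for all $P$ and $Q$, sends those with $\tau_p\subset P\cap g^{-1}Q$ onto those with $\tau_p\subset gP\cap Q$. Take such a label $p$ and any $Q'\in\cC$. Let $c=1/q$ if $Q'=Q$, and $c=0$ otherwise. Then
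$$\mu(gA_p\cap Q')=c+\frac1{n_P}\sum_{\tau\subset P\cap g^{-1}Q'}y_\tau
=c+\frac1{n_{gP}}\sum_{\tau\subset gP\cap Q'}y_\tau=\mu(A_{\sigma p}\cap Q').$$
Lemma \ref{lem:cor} now gives a successor of $g$.
\end{proof}

\section{Passing to the limit}

The induction will only give approximate transitivity. The following lemma makes it exact.

\begin{lem}\label{lem:open}
Let a closed subgroup $L<\Homeo(M)$ act continuously on a metric space $X$, and put $B_\epsilon=\{g\in L:\|g\|<\epsilon\}$. Suppose that
$$V_\epsilon(x)=\inte\,\overline{B_\epsilon x}$$
contains $x$ for all $x\in X$ and $\epsilon>0$. Then $V_\epsilon(x)\subset B_{2\epsilon}x$. In particular all orbits are open.
\end{lem}

\begin{proof}
Let $y\in V_\epsilon(x)$, and put $x_0=x$, $y_0=y$ and $\alpha_0=\epsilon$. Suppose that $y_j\in V_{\alpha_j}(x_j)$. Choose $\beta_j>0$. The neighbourhood $V_{\beta_j}(y_j)$ of $y_j$ contains a point $x_{j+1}=u_jx_j$ with $u_j\in B_{\alpha_j}$. Now choose $\alpha_{j+1}>0$. The neighbourhood $V_{\alpha_{j+1}}(x_{j+1})$ of $x_{j+1}$ contains a point $y_{j+1}=v_jy_j$ with $v_j\in B_{\beta_j}$.

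The number $\beta_j$ is chosen after $v_{j-1}\cdots v_0$ is known, and $\alpha_{j+1}$ after $u_j\cdots u_0$ is known. We can therefore take them so small that both products are Cauchy for $D$, that $\sum_{j\geq1}\alpha_j+\sum_{j\geq0}\beta_j<\epsilon$, and that the diameter of $B_{\alpha_j}x_j$ tends to zero. The limits $u,v\in L$ satisfy $ux=vy$ and $\|v^{-1}u\|<2\epsilon$.
\end{proof}

Put $\delta_n=2^{-n}$. We construct dense partitions $\cP_n$, finite sets $\cG_n\subset\Aut(\cP_n)$, numbers $\eta_n>0$ and triangulations $\cC_n$, starting with $\cP_0=\{M\}$. There are two versions of the construction.
\begin{itemize}
\item In the \emph{concentrated} version, $\cP_{n+1}$ is obtained from $\cP_n,\cG_n,\cC_n$ by Lemma \ref{lem:conc} with $\epsilon=\delta_{n+1}$.
\item In the \emph{independent} version, we first fix a non-trivial flow $\psi_t$ as in Proposition \ref{prop:def}, for the partition $\cP_0$, whose support is not all of $M$. Let $\cI$ be its $\sigma$--algebra of invariant sets. We obtain $\cP_{n+1}$ from $\cP_n,\cG_n,\cC_n$ by Lemma \ref{lem:ind}, taking for $\cE$ all the sets $P\cap Q$ with $P\in\cP_n$ and $Q\in\cC_0\cup\dots\cup\cC_n$. We call the new set $A_{n+1}$.
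\end{itemize}

Suppose $\cP_n$ has been constructed. We put into $\cG_n$ the successor of each element of $\cG_{n-1}$ given by the relevant lemma, together with the following new elements.

\smallskip
(a) A finite set $\mathcal T_n\subset\Fix(\cP_n)$ of elements with $\|g\|\leq4\delta_n$, with the following property. Let $k\leq n$, and let $x,y\in M^k$ satisfy
$$\dist(x_i,y_i)\leq\delta_n,\qquad\dist(x_i,x_j)\geq5\delta_n\quad(i\neq j).$$
Then some $g\in\mathcal T_n$ has $\dist(gx_i,y_i)<\delta_{n+2}$ for all $i$.

For one pair $(x,y)$, Proposition \ref{prop:def} in the disjoint balls $B(x_i,2\delta_n)$ gives such a $g$. The conclusion is an open condition and the set of pairs is compact, so finitely many elements suffice.

\smallskip
(b) A finite set $\mathcal U_n\subset\Fix(\cP_n)$ of elements with $\|g\|\leq\delta_n$, chosen together with $\eta_n$ so that the following holds. If $\lambda\in\Prob(M)$ is at distance at least $\delta_n$ from $\Delta(\cP_n)$, then there is $g\in\mathcal U_n$ such that $g'_*\lambda\neq\lambda$ whenever $D(g,g')\leq\eta_n$.

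These exist by Lemma \ref{lem:meas}, because such $\lambda$ form a compact set and the condition $g_*\lambda\neq\lambda$ is open in $(g,\lambda)$. We also require $\eta_n\leq\delta_{n+2}$, and $\eta_n\leq\eta_{n-1}/2$ if $n\geq1$.

\smallskip
(c) In the independent version only, for each $m<n$ and each permutation $\pi$ of $\{1,\dots,n\}$ which fixes $1,\dots,m$, an element $h_{m,\pi}\in\Aut(\cP_n)$ which sends $A_j$ to $A_{\pi(j)}$ and has $\|h_{m,\pi}\|\leq\mesh\,\cC_m$.

To find it, let $P\in\cP_n$ lie in the atom $P'\in\cP_m$, and let $Q\in\cC_m$. The choice of $\cE$ at the earlier stages gives
$$\mu(P\cap Q)=2^{m-n}\mu(P'\cap Q).$$
So Lemma \ref{lem:cor} applies with $g=\id$.

\smallskip
Finally we choose $\cC_n$ of mesh at most $\delta_n$, and so fine that $D(hg,g)\leq\eta_n/2$ whenever $g\in\cG_n$ and $\|h\|\leq\mesh\,\cC_n$. This completes stage $n$.

The iterated successors of an element $g\in\cG_n$ converge to a homeomorphism $g^\infty\in\Homeo_0(M)$, and
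\begin{equation}\label{eq:close}
D(g,g^\infty)\leq\sum_{j\geq n}\eta_j/2\leq\eta_n .
\end{equation}
In the concentrated version, $g^\infty$ lies in $\Aut(\cP_j)$ for every $j$. In the independent version it preserves $\mu$, permutes $A_1,\dots,A_n$ as $g$ does, and preserves all the later sets $A_j$.

\begin{prop}\label{prop:trans}
Let $L$ be a closed group containing $g^\infty$ for all $g\in\bigcup_n\mathcal T_n$. Then $L$ is $k$--transitive for every $k$.
\end{prop}

\begin{proof}
Let $X$ be the space of $k$--tuples of distinct points, with the maximum metric, and let $x\in X$. Take any $m\geq k$ such that the points of $x$ are at least $9\delta_m$ apart, and let $y$ be within $\delta_m$ of $x$.

If $n\geq m$ and $z$ is within $\delta_n$ of $y$, then the points of $z$ are at least $5\delta_m$ apart. By (a) and \eqref{eq:close}, an element of $L$ of norm less than $5\delta_n$ carries $z$ to within $\delta_{n+1}$ of $y$. Starting from $z=x$ and iterating, we bring $x$ arbitrarily close to $y$ by elements of norm less than $10\delta_m$.

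As $m$ can be arbitrarily large, Lemma \ref{lem:open} shows that the orbits in $X$ are open. Since $d\geq2$, the space $X$ is connected.
\end{proof}

For the rest of this section we use the independent version. Put $\nu_j=2\mu|_{A_j}$. These probability measures are distinct from one another and from $\mu$. They converge to $\mu$, because $\nu_j$ and $\mu$ agree on the simplices of $\cC_{j-1}$. So $\{\mu,\nu_1,\nu_2,\dots\}$ is compact, and $\mu$ is its only non-isolated point.

The stabiliser $N$ of this set in $\Homeo_0(M)$ is closed and preserves $\mu$. Its action on the $\nu_j$ defines a continuous homomorphism
$$\rho\colon N\to S_\infty$$
to the group of all permutations of $\mathbb N$, with the topology of pointwise convergence. The kernel is
$$G_0=\bigcap_n\Fix(\cP_n).$$
It contains the flow $\psi_t$, and $g^\infty$ for every $g\in\mathcal T_n\cup\mathcal U_n$.

\begin{prop}\label{prop:onto}
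The homomorphism $\rho$ is open and onto.
\end{prop}

\begin{proof}
By (c) and \eqref{eq:close}, every finitely supported permutation which fixes $1,\dots,m$ is the image of an element of $N$ of norm less than $2\delta_m$. These permutations are dense in the open subgroup of all permutations fixing $1,\dots,m$. Apply Lemma \ref{lem:open} to the action $g\cdot\pi=\rho(g)\pi$ of $N$ on $S_\infty$. It shows that this whole subgroup is contained in $\rho(B_{4\delta_m})$. So $\rho$ is open, and the case $m=0$ shows that it is onto.
\end{proof}

\begin{prop}\label{prop:inv}
A probability measure which is invariant under an open subgroup of $G_0$ is invariant under $G_0$.
\end{prop}

\begin{proof}
Let $\lambda$ be such a measure. For large $n$ the open subgroup contains $g^\infty$ for every $g\in\mathcal U_n$. By (b) and \eqref{eq:close}, $\lambda$ is then within $\delta_n$ of $\Delta(\cP_n)$. Every measure in $\Delta(\cP_n)$ is $G_0$--invariant, and the $G_0$--invariant measures form a closed set.
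\end{proof}

\section{Summary of Results}

One observation excludes compact transitive subgroups in both theorems.

\begin{lem}\label{lem:comp}
Let $L<\Homeo(M)$ preserve $\mu$, and suppose that some probability measure $\nu\neq\mu$ has open stabiliser in $L$. Then $L$ has no compact transitive subgroup.
\end{lem}

\begin{proof}
Suppose $K<L$ is compact and transitive. The stabiliser $K'$ of $\nu$ in $K$ is compact and has finite index. It has finitely many orbits, all closed, so it is transitive because $M$ is connected. The Haar average over $K'$ of a continuous function on $M$ is therefore constant. Hence $K'$ has only one invariant probability measure, whereas it preserves both $\mu$ and $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Use the independent version of the construction. Let $\Gamma$ be a group with underlying set $\mathbb N$. Its left regular representation identifies it with a closed discrete subgroup of $S_\infty$. Define
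$$G_\Gamma=\rho^{-1}(\Gamma).$$
This is a closed group in which $G_0$ is open. By Proposition \ref{prop:onto}, $G_\Gamma/G_0\cong\Gamma$.

The assignment is Borel. Indeed, $G_\Gamma$ meets an open set $O$ exactly when $\Gamma$ meets the open set $\rho(O\cap N)$, and this is an open condition on the multiplication table.

By Proposition \ref{prop:trans}, $G_0$ is $k$--transitive for every $k$. Let $F$, $x$ and $y$ be as in part 1, and choose $z$ with $\psi_1z\neq z$. There is $g\in G_0$ which sends $F$ into the complement of the support of $\psi$, and sends $(x,y)$ to $(z,\psi_1z)$. Then $g^{-1}\psi_tg$ is the required deformation. This proves part 1. Part 2 follows from Lemma \ref{lem:comp} with $\nu=\nu_1$.

An isomorphism $\Gamma\to\Gamma'$ is a permutation of $\mathbb N$ which conjugates one regular representation to the other. It has a preimage in $N$, and this conjugates $G_\Gamma$ to $G_{\Gamma'}$.

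For the converse, we claim that $G_0$ is the subgroup of $G_\Gamma$ which fixes every probability measure whose stabiliser in $G_\Gamma$ is open. By Proposition \ref{prop:inv}, $G_0$ fixes all these measures. They include all the $\nu_j$, so no other element fixes them all. This proves the claim.

The description just given is preserved by conjugation in $\Homeo(M)$. So a homeomorphism which conjugates $G_\Gamma$ to $G_{\Gamma'}$ conjugates $G_0$ to itself. It therefore induces an isomorphism $\Gamma\to\Gamma'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:one}]
There are $2^{\aleph_0}$ isomorphism classes of countable groups, and only $2^{\aleph_0}$ closed subsets of $\Homeo(M)$. This gives the first statement. Isomorphism of countable groups is a complete analytic relation, and hence not Borel \cite{FS}; this rests on a construction of Mekler \cite{ME}. By Theorem \ref{thm:one} it is the preimage, under a Borel map, of conjugacy of closed transitive groups. So no Borel relation agrees with conjugacy on these groups. A complete Borel invariant would define such a relation.
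\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Use the concentrated version of the construction, and define
$$G=\bigcap_n\Aut(\cP_n).$$
This group is closed, and Proposition \ref{prop:trans} gives part 1.

The action on the atoms is a continuous homomorphism from $G$ to $\prod_n\mathrm{Sym}(\cP_n)$. Let $g$ be in its kernel. For $n\geq1$ the cores of $\cP_n$ have diameter at most $\delta_{n-1}$ and total measure greater than $1-\delta_n$. Since $g$ preserves $\mu$, the Borel--Cantelli lemma shows that for almost every $x$, both $x$ and $gx$ lie in cores of $\cP_n$ for all large $n$. They lie in the same atom, and so in the same core. Hence $gx=x$ almost everywhere, and $g=\id$ by continuity. This proves part 2.

Suppose $g\in G$ is the identity on a non-empty open set $U$. For every atom $A$ of every $\cP_n$ we have
$$\mu(gA\cap A)\geq\mu(A\cap U)>0,$$
so $gA=A$. By part 2, $g=\id$. This proves part 3.

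Finally, part 2 shows that some $\cP_n$ has more than one atom. The normalised restriction of $\mu$ to one of them differs from $\mu$ and has open stabiliser in $G$. Part 4 follows from Lemma \ref{lem:comp}.
\end{proof}

\end{document}
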